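\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exa}[thm]{Example}

\newcommand{\Des}{\mathrm{Des}}
\newcommand{\St}{\mathcal{ST}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Orn}{\mathrm{Orn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mob}{\mathrm{mob}}
\newcommand{\mk}{\mu^{(1)},\ldots,\mu^{(k)}}
\newcommand{\lk}{\lambda^{(1)},\ldots,\lambda^{(k)}}

\begin{document}

\title[A cyclic Robinson--Schensted correspondence]{Higher Lie characters and a cyclic\\ multivariate Robinson--Schensted correspondence}
\author{Claude}
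\date{Autonomous unpublished manuscript}

\begin{abstract}
Caselli showed that $k$-tuples of permutations with product $1$ can be mapped to $k$-tuples of standard tableaux with the same descent sets, with fibres counted by Kronecker coefficients. He conjectured that the map can be chosen to commute with cyclic rotation. We prove this for all $n$ and $k$, in a stronger form. The product may lie in any conjugacy class, and rotation acts on the fibres as it does on the corresponding spaces of tensors. The refined multimahonian identity becomes an isomorphism of representations of a cyclic group, and the conjecture holds for all projective reflection groups $G(r,p,q,n)$.
\end{abstract}

\maketitle

\section{Introduction}

The Robinson--Schensted correspondence sends a pair of permutations $(\sigma,\sigma^{-1})$ to a pair of standard tableaux with the same descent sets, and exchanging the permutations exchanges the tableaux. Caselli \cite[Theorem 3.7]{C1} found a version for $k$ permutations by computing a Hilbert series of diagonal invariants in two ways. His identity for this \emph{refined multimahonian distribution} shows that there is a descent-preserving map $\mathcal T$ from $k$-tuples in $S_n$ with product $1$ to $k$-tuples of standard tableaux whose fibres are counted by Kronecker coefficients \cite[Corollary 3.8]{C1}. He conjectured that $\mathcal T$ can be chosen so that
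\begin{equation}\label{conj}
\mathcal T(\sigma_1,\ldots,\sigma_k)=(T_1,\ldots,T_k)\ \Longrightarrow\ \mathcal T(\sigma_2,\ldots,\sigma_k,\sigma_1)=(T_2,\ldots,T_k,T_1).
\end{equation}
He later extended the enumerative results to the projective reflection groups $G(r,p,q,n)$ \cite{C2}. To our knowledge \eqref{conj} has remained open. The difficulty lies in the periodic tuples, which must be distributed among fibres of prescribed sizes, for all periods at once.

In this paper we prove the conjecture as part of a more general statement. For the wreath product $W=G(r,n)$ we obtain a bijection between \emph{all} $k$-tuples in $W$ and $k$-tuples of pairs of tableaux of the same shape (Theorem \ref{main}). It commutes with rotation and with repetition of tuples. One tableau of each pair records the descents, and the other $k$ tableaux together determine the conjugacy class of the product. The fibres of the resulting map $\mathcal T$ are permutation models for the multiplicity spaces of higher Lie modules in tensor products (Corollary \ref{fibres}). The identity class of $S_n$ gives \eqref{conj}, and the scalar classes of $W$ give its analogue for every $G(r,p,q,n)$. Along the way we refine Caselli's identity by a conjugacy class and a rotation (Theorem \ref{hilb}).

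We then deduce that the root enumerators of all the groups $G(r,p,q,n)$ are characters. We also prove a cyclic identity for finite Coxeter groups, and show that the permutation models cannot be extended to any larger group of permutations of the factors. Like Caselli's map, our bijection is not explicit, so it does not give a rule for Kronecker coefficients.

\section{Background}

Fix $r,n\ge1$ and let $\zeta=e^{2\pi i/r}$. The group $W=G(r,n)$ consists of the linear maps $g:e_j\mapsto\zeta^{c_j}e_{\sigma(j)}$ of $\mathbb C^n$, where $\sigma\in S_n$ and the \emph{colours} $c_j$ lie in $\mathbb Z_r$. A reader interested only in $S_n$ may take $r=1$ and ignore all colours. A cycle of $\sigma$ has \emph{type} $(\ell,c)$ if it has length $\ell$ and its colours add up to $c$. A conjugacy class $\rho$ is determined by its multiset of cycle types. We write $\rho^m$ for the class of $m$-th powers of elements of $\rho$. In passing from $g$ to $g^m$,
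\begin{equation}\label{power}
\text{a cycle of type }(\ell,c)\text{ becomes }h=\gcd(\ell,m)\text{ cycles of type }(\ell/h,\,(m/h)c).
\end{equation}

The irreducible modules $V_\mu$, with characters $\chi^\mu$, are indexed by \emph{shapes}, that is, $r$-tuples $\mu=(\mu_0,\ldots,\mu_{r-1})$ of partitions of total size $n$. Let $\St_\mu$ be the set of standard tableaux of shape $\mu$, so that $|\St_\mu|=\dim V_\mu$. Let $\St$ be the union of these sets, and let $\mu(T)$ be the shape of $T$. The colour $c_j$ of an entry $j$ of $T$ is the index of the component containing it.

Suppose that $c_j=c_{j+1}$. We call $j$ a \emph{descent} of $g$ if $\sigma(j)>\sigma(j+1)$, and a descent of $T$ if $j$ lies in a higher row than $j+1$. Write $[c]$ for the residue of $c$ in $\{0,\ldots,r-1\}$. Following \cite{C2}, we attach to $g$ and to $T$ partitions $\lambda(g)$ and $\lambda(T)$ by the rule
$$
\lambda_n=[c_n],\qquad \lambda_j-\lambda_{j+1}=\begin{cases}r&\text{if $j$ is a descent,}\\ [c_j-c_{j+1}]&\text{otherwise.}\end{cases}
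$$
This partition carries the same information as the colours and the descent set. (The matrices of \cite{C2} are the transposes of ours, which only reverses the order of products.)

Let $W$ act on the variables $x_1,\ldots,x_n$ as it does on $e_1,\ldots,e_n$. In the coinvariant algebra, take the span of the monomials of degree $|\lambda|$ whose exponent partition is at most $\lambda$ in dominance order, and divide by the span of those for which it is strictly smaller. The quotient is the \emph{descent representation} $R_\lambda$. The next result is due to Adin, Brenti and Roichman \cite{ABR} for $r\le2$ and to Bagno and Biagioli \cite{BB} in general. We need it only for Theorem \ref{hilb}.

\begin{thm}\label{desrep}
We have $R_\lambda\cong\bigoplus_{T:\,\lambda(T)=\lambda}V_{\mu(T)}$.
\end{thm}

For class functions on a finite group $G$ put $\langle\chi,\eta\rangle=|G|^{-1}\sum_g\chi(g)\eta(g^{-1})$ and $(\psi^m\chi)(g)=\chi(g^m)$. If $V$ has character $\chi$ and $\gamma$ permutes the factors of $V^{\otimes m}$ as an $m$-cycle, then $\gamma g$ has trace $\chi(g^m)$. Hence for any module $L$, identified with its character,
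\begin{equation}\label{trace}
\tr\big(\gamma\mid\Hom_G(L,V^{\otimes m})\big)=\langle\psi^m\chi,L\rangle .
\end{equation}
We regard tuples as words, and call any cyclic shift a \emph{rotation}. A rotation of order $m$ of words of length $dm$ fixes exactly the $m$-th powers of words of length $d$, and it permutes the $m$ blocks as an $m$-cycle.

An \emph{alphabet} is a finite set $B$ whose letters $b$ have a colour $\col(b)\in\mathbb Z_r$ and a weight $y_b$. In words and multisets, colours add and weights multiply. Let $s_\mu[B]$ be the product over $c$ of the Schur polynomials $s_{\mu_c}$ in the weights of the letters of colour $c$. The Frobenius formula for $W$ \cite[Chapter I, Appendix B]{Mac}, which fixes our labelling of the characters, is
\begin{equation}\label{frob}
p[B](g):=\prod_{\text{cycles }(\ell,c)\text{ of }g}\ \sum_{b\in B}\zeta^{c\,\col(b)}y_b^{\ell}=\sum_\mu\chi^\mu(g)\,s_\mu[B].
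\end{equation}

Let $A=\{0,\ldots,rn-1\}$, where $a$ has colour $a \bmod r$ and the weights are independent variables. A weakly decreasing sequence $\nu\in A^n$ is \emph{compatible} with $g$, or with $T$, if $\nu_j\equiv c_j\pmod r$ for all $j$ and $\nu_j>\nu_{j+1}$ at every descent $j$. Equivalently, $\nu-\lambda$ is $r$ times a partition, where $\lambda=\lambda(g)$ or $\lambda(T)$. Let $F_\lambda[A]$ be the sum of the weights of these sequences. Standardization of reverse semistandard tableaux (see \cite[\S7.19]{Sta}) gives
\begin{equation}\label{stand}
s_\mu[A]=\sum_{T\in\St_\mu}F_{\lambda(T)}[A].
\end{equation}
The $F_\lambda[A]$ are linearly independent, because $\lambda$ is the unique compatible sequence of least sum. So are the $s_\mu[A]$, because $A$ has $n$ letters of each colour.

A nonempty word is \emph{primitive} if it is not a power of a shorter word. Every nonempty word is a power of a unique primitive word. A \emph{necklace} is a rotation class of words. The degree $j$ component $\Lie_j(U)$ of the free Lie algebra on a space $U$ with basis $B$ has a weight basis indexed by the primitive necklaces of length $j$ over $B$ \cite{Reu}. If $V$ has character $\chi$, write $\Lie_j\chi$ for the character of $\Lie_j(V)$. Sorting words in the eigenvalues of a group element by their primitive roots gives Witt's identity
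\begin{equation}\label{witt}
\chi^j=\sum_{e\mid j}e\,\psi^{j/e}\,\Lie_e\chi .
\end{equation}

An \emph{ornament} of type $\rho$ is a multiset of primitive necklaces whose lengths and colours are the cycle types of $\rho$. Let $\Orn_\rho[B]$ be the sum of the weights of these ornaments. Grade $U=\bigoplus U_c$ and $\Lie_\ell(U)$ by colour. If $\rho$ has $m_{\ell,c}$ cycles of type $(\ell,c)$, then $\Orn_\rho[B]$ is the character of the polynomial representation $\bigotimes_{\ell,c}\mathrm{Sym}^{m_{\ell,c}}(\Lie_\ell(U)_c)$ of $\prod_cGL(U_c)$. So $\Orn_\rho[B]=\sum_\mu a_{\rho\mu}s_\mu[B]$ with nonnegative integers $a_{\rho\mu}$. These can be taken independent of $B$, since setting a weight to zero deletes a letter on both sides. The \emph{higher Lie module} is $L_\rho=\bigoplus_\mu V_\mu^{\oplus a_{\rho\mu}}$. By \eqref{frob},
\begin{equation}\label{orn}
\Orn_\rho[B]=\langle p[B],L_\rho\rangle .
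\end{equation}
Lyndon factorization of words gives $\sum_\rho\Orn_\rho[B]=(\sum_by_b)^n=p[B](1)$, so
\begin{equation}\label{reg}
\textstyle\bigoplus_\rho L_\rho\text{ is the regular representation of }W.
\end{equation}
If $\rho=\{\zeta^cI\}$, an ornament is a multiset of $n$ letters of colour $c$. In this case $L_\rho$ is the linear character $\delta^c$, where $\delta(g)=\zeta^{c_1+\cdots+c_n}$. In particular $L_{\{1\}}$ is trivial.

\section{Cyclic multimahonian distributions}

For a conjugacy class $\rho$ put
$$
W^k_\rho=\{(g_1,\ldots,g_k)\in W^k:\ g_1\cdots g_k\in\rho\},\qquad d^{\,\rho}_{\mk}=\langle\chi^{\mu^{(1)}}\cdots\chi^{\mu^{(k)}},L_\rho\rangle .
$$
Rotation conjugates the product, so it preserves $W^k_\rho$. For $\rho=\{1\}$ the numbers $d^{\,\rho}$ are the Kronecker coefficients.

We first count $W^k_\rho$ by descents. The method is the necklace bijection of Gessel and Reutenauer \cite{GR}, run on $k$ levels; coloured versions for $k=1$ are in \cite{Re2,Po}. Let $A_1,\ldots,A_k$ be copies of $A$ with independent weights. In $A^k=A_1\times\cdots\times A_k$, the colours of the coordinates add and their weights multiply. A \emph{labelled tuple} is a tuple $(g_1,\ldots,g_k)$ together with sequences $\nu^{(i)}\in A_i^n$ compatible with $g_i$.

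\begin{lem}\label{gr}
There is a weight-preserving bijection between labelled tuples with $g_1\cdots g_k\in\rho$ and ornaments of type $\rho$ over $A^k$. Consequently, for all $\lk$,
\begin{equation}\label{count}
|\{(g_1,\ldots,g_k)\in W^k_\rho:\ \lambda(g_i)=\lambda^{(i)}\}|=\sum_{\substack{T_1,\ldots,T_k\\ \lambda(T_i)=\lambda^{(i)}}}d^{\,\rho}_{\mu(T_1),\ldots,\mu(T_k)}.
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma_i$ be the permutation underlying $g_i$. Define a permutation $\pi$ of $\mathbb Z_k\times\{1,\ldots,n\}$ by $\pi(i,j)=(i-1,\sigma_i(j))$. Say that $(i,j)$ has \emph{level} $i$ and \emph{label} $\nu^{(i)}_j$, and order each level by $j$. The labels determine the colours. So a labelled tuple is the same as a permutation $\pi$ lowering levels by one, together with labels in $A$, such that
\begin{itemize}
\item[($*$)] on each level the labels weakly decrease, and $\pi$ preserves the order of points with equal labels.
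\end{itemize}
Let $w(x)$ be the infinite word formed by the labels of $x,\pi x,\pi^2x,\ldots$. Suppose that $x<x'$ lie on one level. By ($*$) we have $w(x)\ge w(x')$ lexicographically, and if $w(x)=w(x')$ then $\pi^tx<\pi^tx'$ for all $t\ge0$.

On level $k$, the map $\pi^k$ acts as $\sigma_1\cdots\sigma_k$. To a point $x$ of this level attach the letter of $A^k$ whose $i$-th coordinate is the label of $\pi^{k-i}x$. A cycle of $g_1\cdots g_k$ of type $(\ell,c)$ then spells a necklace of length $\ell$ and colour $c$. If this necklace has period $e$, the points $\pi^{kes}x$, $s\ge0$, all have the same word. Then $\pi^{ke}$ permutes this finite set preserving its order, and so fixes $x$. Hence the necklace is primitive, and we have an ornament of type $\rho$ and of the right weight.

Conversely, given an ornament, number its necklaces and unfold each necklace of length $\ell$ into a cycle of $k\ell$ points with levels and labels. Two distinct points on the same level of one cycle have different words, by primitivity. Order each level by decreasing words, breaking ties by the numbers of the necklaces. This order satisfies ($*$). Ties occur only between copies of the same necklace, so the resulting labelled tuple does not depend on the numbering. Its ornament is the given one.

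Every labelled tuple is recovered in this way from its ornament. Indeed, two cycles spelling the same necklace are matched point by point according to levels and words. By the first paragraph, one of the two has each of its points before the matching point of the other. This orders the copies of each necklace, and we number them accordingly.

We have $p[A^k]=p[A_1]\cdots p[A_k]$. So the bijection, \eqref{orn} and \eqref{frob} give
$$
\sum_{W^k_\rho}\ \prod_iF_{\lambda(g_i)}[A_i]=\Orn_\rho[A^k]=\sum_{\mk}d^{\,\rho}_{\mk}\prod_is_{\mu^{(i)}}[A_i].
$$
Now apply \eqref{stand} and compare coefficients.
\end{proof}

To count periodic tuples we must know how the $L_\rho$ behave under power maps. For $r=1$ and $\rho=\{1\}$ the answer is Scharf's theorem on root enumerators \cite{Sch}. For $r=1$ in general it belongs to the theory of inner plethysm (see \cite{ST}), and we claim no novelty there. The scalar classes for $r=2$ are treated by Adin, Heged\"us and Roichman \cite{AHR}.

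\begin{lem}\label{adams}
For every class function $\chi$ on $W$ and every $m\ge1$,
$$
\langle\psi^m\chi,L_\rho\rangle=\sum_{\tau:\ \tau^m=\rho}\langle\chi,L_\tau\rangle .
$$
\end{lem}

\begin{proof}
By \eqref{frob} and the independence of the $s_\mu[A]$, it is enough to take $\chi=p[B]$, where $B$ has nonzero complex weights. Define an alphabet $B'$ as follows. For each $e\mid m$ and each primitive necklace $u$ of length $e$ over $B$, take $e$ letters of colour $(m/e)\col(u)$ whose weights are the $e$-th roots of $y_u$. In $\mathbb C[z]/(z^r-1)$ put $P_B(s,a)=\sum_bz^{a\,\col(b)}y_b^s$. With $h=\gcd(s,m)$ we have
\begin{equation}\label{PB}
P_{B'}(s,a)=\sum_{e\mid h}\ \sum_{|u|=e}e\,z^{(am/e)\col(u)}y_u^{s/e}=P_B(s/h,\,am/h)^h.
\end{equation}
The second equality sorts the words of length $h$ by their primitive roots. Setting $z=\zeta$ and using \eqref{power} gives $p[B']=\psi^mp[B]$. By \eqref{orn}, we must therefore show that $\Orn_\rho[B']=\sum_{\tau^m=\rho}\Orn_\tau[B]$.

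Let $u'$ and $u$ range over primitive necklaces over $B'$ and $B$ respectively, and put $h_u=\gcd(|u|,m)$. Introduce variables $t_{\ell,c}$. By \eqref{power}, the required equalities follow from
$$
\prod_{u'}\big(1-t_{|u'|,\col(u')}\,y_{u'}\big)^{-1}=\prod_u\big(1-t_{|u|/h_u,\,(m/h_u)\col(u)}^{\,h_u}\,y_u\big)^{-1}.
$$
Taking logarithms and comparing coefficients of $t_{\ell,c}^j$ reduces this to
\begin{equation}\label{goal}
\sum_{|u'|=\ell}z^{\col(u')}y_{u'}^j=\sum_{u:\ |u|=\ell h_u,\ h_u\mid j}h_u\,z^{(m/h_u)\col(u)}y_u^{j/h_u}\qquad(\ell,j\ge1).
\end{equation}

The left side of \eqref{goal} equals $\frac1\ell\sum_{d\mid\ell}\mob(d)P_{B'}(jd,d)^{\ell/d}$, where $\mob$ is the M\"obius function. By \eqref{PB}, $P_{B'}(jd,d)^{\ell/d}$ is a sum over all words over $B$ of length $\gcd(j\ell,m\ell/d)$. A word whose primitive root $v$ has length $e$ contributes $z^{(m\ell/e)\col(v)}y_v^{j\ell/e}$, which does not depend on $d$. The root $v$ occurs exactly when $e\mid j\ell$, $e\mid m\ell$ and $d\mid\gcd(\ell,m\ell/e)$. Summing $\mob(d)$ leaves only the roots with $\gcd(\ell,m\ell/e)=1$, that is, with $e=\ell h$ for $h=\gcd(e,m)$. For these, $e\mid m\ell$ is automatic and $e\mid j\ell$ means $h\mid j$. Each such necklace consists of $\ell h$ words, so division by $\ell$ gives the right side of \eqref{goal}.
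\end{proof}

We can now refine the multimahonian identity. Rotation of the tensor factors acts on
$$
\mathcal H^k_\rho=\bigoplus_{\lk}\Hom_W\big(L_\rho,\ R_{\lambda^{(1)}}\otimes\cdots\otimes R_{\lambda^{(k)}}\big).
$$
For $\rho=\{1\}$ this is the space of diagonal invariants in the $k$-th tensor power of the coinvariant algebra, graded by multipartition degree as in \cite{C1}. Write $Q_i^\lambda=q_{i,1}^{\lambda_1}\cdots q_{i,n}^{\lambda_n}$.

\begin{thm}\label{hilb}
Let $k=dm$, and let $\gamma$ be a rotation of order $m$. Then
\begin{align*}
&\sum_{\lambda^{(1)},\ldots,\lambda^{(d)}}\tr\Big(\gamma\ \Big|\ \Hom_W\big(L_\rho,(R_{\lambda^{(1)}}\otimes\cdots\otimes R_{\lambda^{(d)}})^{\otimes m}\big)\Big)\,Q_1^{\lambda^{(1)}}\cdots Q_d^{\lambda^{(d)}}\\
&\qquad=\sum_{T_1,\ldots,T_d}\ \sum_{\tau^m=\rho}d^{\,\tau}_{\mu(T_1),\ldots,\mu(T_d)}\,Q_1^{\lambda(T_1)}\cdots Q_d^{\lambda(T_d)}\\
&\qquad=\sum_{(g_1\cdots g_d)^m\in\rho}Q_1^{\lambda(g_1)}\cdots Q_d^{\lambda(g_d)}.
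\end{align*}
Hence $\mathcal H^k_\rho$ has a basis indexed by $W^k_\rho$ on which rotation acts by rotating the index, and in which $(g_1,\ldots,g_k)$ has degree $(\lambda(g_1),\ldots,\lambda(g_k))$.
\end{thm}

\begin{proof}
The first equality follows from \eqref{trace}, Lemma \ref{adams} and Theorem \ref{desrep}. The second is \eqref{count}. Together they say that the stabilizer of a degree in the rotation group has the same character on that component of $\mathcal H^k_\rho$ as on the tuples of that degree. Choose an isomorphism for one degree in each rotation orbit, and transport it to the other degrees by rotation.
\end{proof}

For $r=m=1$ and $\rho=\{1\}$, the three sums are the Hilbert series, the tableau sum and the permutation sum of \cite[Theorem 3.7]{C1}. For $r=m=1$ and general $\rho$, the second equality can also be obtained by combining \cite{Ge} with \cite{GR}.

Theorem \ref{hilb} does not yet give \eqref{conj}. A component of $\mathcal H^k_\rho$ splits according to tuples of tableaux, and a summand of a permutation module need not be a permutation module. The next lemma supplies the missing positivity.

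A \emph{class labelling} of a finite set $X$ is a map $\kappa$ from nonempty words over $X$ to conjugacy classes of $W$ that is invariant under rotation and satisfies $\kappa(w^m)=\kappa(w)^m$. It is determined by its values on primitive necklaces, and these values may be chosen freely. For example, the class of the product is a class labelling of $W$.

\begin{lem}\label{label}
There is a class labelling $\kappa$ of $\St$ such that, for all $k$, all shapes $\mk$ and all classes $\rho$, exactly $d^{\,\rho}_{\mk}$ words in $\St_{\mu^{(1)}}\times\cdots\times\St_{\mu^{(k)}}$ have label $\rho$.
\end{lem}

\begin{proof}
Choose one word $\omega=(\mu^{(1)},\ldots,\mu^{(s)})$ in each primitive necklace of shapes. Every word of shapes is a rotation of $\omega^j$ for a unique chosen $\omega$ and a unique $j$. Put $B=\St_{\mu^{(1)}}\times\cdots\times\St_{\mu^{(s)}}$ and $\chi=\chi^{\mu^{(1)}}\cdots\chi^{\mu^{(s)}}$, so that $|B|=\chi(1)$.

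The words of tableaux with shapes $\omega^j$ are the words of length $j$ over $B$. Since $\omega$ is primitive, a rotation fixing $\omega^j$ shifts by a multiple of $s$. So the primitive necklaces of tableaux lying over the necklace of $\omega^j$ correspond bijectively to the primitive necklaces of length $j$ over $B$. By \eqref{reg}, their number is
$$
(\Lie_j\chi)(1)=\sum_\rho\langle\Lie_j\chi,L_\rho\rangle .
$$
Each summand is a nonnegative integer, being the scalar product of two characters. We may therefore give the label $\rho$ to exactly $\langle\Lie_j\chi,L_\rho\rangle$ of these necklaces. Doing so for all $\omega$ and $j$ defines $\kappa$.

Now sort the words in $B^j$ with label $\rho$ by the length $e$ and the label $\tau$ of their primitive roots. By Lemma \ref{adams} and \eqref{witt}, their number is
$$
\sum_{e\mid j}e\sum_{\tau^{j/e}=\rho}\langle\Lie_e\chi,L_\tau\rangle=\sum_{e\mid j}e\,\langle\psi^{j/e}\Lie_e\chi,L_\rho\rangle=\langle\chi^j,L_\rho\rangle .
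$$
This is the assertion for the shapes $\omega^j$, and both sides of the assertion are unchanged when the shapes are rotated.
\end{proof}

We come to the main result. Let $\mathcal P$ be the set of pairs $(P,T)$ of standard tableaux of the same shape, and fix $\kappa$ as in Lemma \ref{label}.

\begin{thm}\label{main}
There are bijections $\Phi:W^k\to\mathcal P^k$, for all $k\ge1$, with the following properties. If $\Phi(g_1,\ldots,g_k)=((P_1,T_1),\ldots,(P_k,T_k))$, then
\begin{enumerate}
\item $\lambda(T_i)=\lambda(g_i)$ for all $i$;
\item the conjugacy class of $g_1\cdots g_k$ is $\kappa(P_1,\ldots,P_k)$.
\end{enumerate}
Moreover $\Phi$ commutes with rotation, and $\Phi(w^m)=\Phi(w)^m$ for every word $w$ over $W$.
\end{thm}

\begin{proof}
Label a word over $W$ by the class of its product, and a word over $\mathcal P$ by $\kappa(P_1,\ldots,P_k)$. Both are class labellings. Define the \emph{degree} of a word to be the word of partitions $(\lambda(g_i))_i$ in the first case and $(\lambda(T_i))_i$ in the second. By \eqref{count} and Lemma \ref{label}, the number $N(\Lambda,\rho)$ of words of degree $\Lambda$ and label $\rho$ is the same over $W$ and over $\mathcal P$.

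Let $M(\Lambda,\rho)$ count the primitive words among them. Over either set,
$$
N(\Lambda,\rho)=M(\Lambda,\rho)+\sum_{m\ge2}\ \sum_{\Gamma^m=\Lambda}\ \sum_{\tau^m=\rho}M(\Gamma,\tau).
$$
By induction on the length of $\Lambda$, the number $M(\Lambda,\rho)$ is also the same over both sets.

Choose one degree $\Lambda$ in each rotation orbit. For each $\rho$, the stabilizer of $\Lambda$ acts freely on both sets of primitive words of degree $\Lambda$ and label $\rho$. These sets have the same size, so there is an equivariant bijection between them. Extend it by rotation to the other degrees in the orbit. This defines $\Phi$ on primitive words, and we put $\Phi(w^m)=\Phi(w)^m$ for primitive $w$. The result is a bijection that preserves degrees and labels and commutes with powers. It commutes with rotation because shifting $w^m$ by one place gives the $m$-th power of the shift of $w$.
\end{proof}

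Let $\mathcal T:W^k\to\St^k$ be $\Phi$ followed by the projection to $(T_1,\ldots,T_k)$.

\begin{cor}\label{fibres}
The map $\mathcal T$ preserves colours and descent sets and commutes with rotation. For every class $\rho$, the set $\mathcal T^{-1}(T_1,\ldots,T_k)\cap W^k_\rho$ has $d^{\,\rho}_{\mu(T_1),\ldots,\mu(T_k)}$ elements. Under the rotations fixing $(T_1,\ldots,T_k)$, its permutation representation is isomorphic to
$$
\Hom_W\big(L_\rho,\ V_{\mu(T_1)}\otimes\cdots\otimes V_{\mu(T_k)}\big).
$$
In particular, conjecture \eqref{conj} holds for all $n$ and $k$.
\end{cor}

\begin{proof}
The bijection $\Phi$ identifies this set, equivariantly, with the set of words $(P_1,\ldots,P_k)$ of shapes $\mu(T_i)$ and label $\rho$. Suppose that a rotation of order $m$ fixes $(T_1,\ldots,T_k)$. Put $\chi=\chi^{\mu(T_1)}\cdots\chi^{\mu(T_{k/m})}$. By Lemmas \ref{label} and \ref{adams}, the rotation fixes $\sum_{\tau^m=\rho}\langle\chi,L_\tau\rangle=\langle\psi^m\chi,L_\rho\rangle$ of these words. By \eqref{trace}, this is its trace on the displayed space. For the conjecture take $r=1$ and $\rho=\{1\}$.
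\end{proof}

Allowing classes other than $\{1\}$ also lets us pass to subquotients of $W$. Let $p\mid r$, $q\mid r$ and $pq\mid rn$. The subgroup $G(r,p,n)$ is defined by $\sum c_j\equiv0\pmod p$, and $G=G(r,p,q,n)$ is its quotient by the scalar subgroup $C_q$ of order $q$. The \emph{dual} group is $G^*=G(r,q,p,n)$ \cite{C2}. Each element of $G$ has a unique representative with $[c_n]<r/q$, which we use to define $\lambda$. Thus $G$ is identified with the set of $g\in W$ whose partition satisfies
\begin{equation}\label{normal}
p\text{ divides }|\lambda|\qquad\text{and}\qquad\lambda_n<r/q .
\end{equation}
Let $\St(G)$ be the set of tableaux satisfying \eqref{normal}. These represent the classes of tableaux used in \cite{C2}. For $T\in\St(G)$ the group $C_p$ acts trivially on $V_{\mu(T)}$, so restriction to $G(r,q,n)$ makes $V_{\mu(T)}$ a $G^*$-module.

\begin{cor}\label{proj}
There is a map $\mathcal T$ from $\{(g_1,\ldots,g_k)\in G^k:g_1\cdots g_k=1\}$ to $\St(G)^k$ that preserves $\lambda$ in each coordinate and commutes with rotation. Under the rotations fixing $(T_1,\ldots,T_k)$, the permutation representation on the fibre is isomorphic to $(V_{\mu(T_1)}\otimes\cdots\otimes V_{\mu(T_k)})^{G^*}$.
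\end{cor}

\begin{proof}
The map of Corollary \ref{fibres} preserves $\lambda$, so it respects \eqref{normal}. A product is $1$ in $G$ exactly when the product of the representatives is one of the scalars $\zeta^{ar/q}I$, $0\le a<q$. The corresponding higher Lie modules add up to $\bigoplus_a\delta^{ar/q}=\Ind_{G(r,q,n)}^W1$. Apply Corollary \ref{fibres} to these $q$ classes and use Frobenius reciprocity.
\end{proof}

Rotation-invariant bases of invariant tensors have been studied for Lie algebras by Westbury \cite{We}. The closest precedent we know for the existence statement is that of Alexandersson, Pfannerer, Rubey and Uhlin \cite{APRU}. They obtain, also non-constructively, a rotation-invariant statistic on $S_n$ equidistributed with the Robinson--Schensted shape. Their rotation is conjugation by a long cycle, which is a different action from ours.

\begin{exa}
Let $W=S_3$ and $\chi=\chi^{(2,1)}$, and let $a,b$ be the two tableaux of shape $(2,1)$. Then $L_{(1,1,1)}=1$, $L_{(2,1)}=\chi+\mathrm{sgn}$ and $L_{(3)}=\chi$. Also $\Lie_1\chi=\chi$, $\Lie_2\chi=\mathrm{sgn}$ and $\Lie_4\chi=\chi+\mathrm{sgn}$. We may take $\kappa(a)=\kappa(ab)=(2,1)$ and $\kappa(b)=(3)$, and no primitive word of length $4$ in $a,b$ has the identity label. So the words of length $4$ in $a,b$ with the identity label are $aaaa$, $abab$ and $baba$. They match the quadruples with product $1$ and all descent sets $\{1\}$, namely $(s,s,s,s)$, $(s,t,s,t)$ and $(t,s,t,s)$, where $s=213$ and $t=312$.
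\end{exa}

\begin{prob}
Describe a class labelling as in Lemma \ref{label} by an explicit rule.
\end{prob}

For $S_n$, words of length one would give the Schur expansion of the higher Lie characters, which is Thrall's problem. Words of length three would give the Kronecker coefficients; see \cite{LP} for a recent rule when one shape has two rows.

\section{Combinatorial applications}

The \emph{$m$-th root enumerator} of a finite group $G$ is the class function $g\mapsto|\{h\in G:h^m=g\}|$. Scharf proved that it is a character for $S_n$ \cite{Sch} and for $G(r,n)$ \cite{Sch2}. Adin, Heged\"us and Roichman proved it for Weyl groups of type $D$ \cite{AHR}, using the two scalar classes of $G(2,n)$. Lemma \ref{adams} extends their argument to the whole family.

\begin{cor}\label{roots}
Let $G=G(r,p,q,n)$. Every root enumerator of $G$ is a character. For every finite-dimensional complex $G$-module $V$ and every $k$, the space $(V^{\otimes k})^G$ has a basis permuted by rotation.
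\end{cor}

\begin{proof}
The multiplicity of an irreducible character $\chi$ in the $m$-th root enumerator is $\langle\psi^m\chi,1\rangle_G$. It is an integer because $\psi^m\chi$ is a virtual character. It is unchanged by inflation, so we may assume that $G=G(r,p,n)$. Then $\chi$ is a constituent of the restriction of some $\chi^\mu$. By Clifford's theorem all the constituents are conjugate under $W$. Hence $\langle\psi^m\chi,1\rangle_G$ is a positive multiple of $\langle\psi^m\chi^\mu,\Ind_G^W1\rangle_W$. As $\Ind_G^W1$ is a sum of higher Lie modules, this is nonnegative by Lemma \ref{adams}.

Now let $\chi$ be the character of $V$. By the first part, there is a $\mathbb Z_k$-set with $\langle\psi^{k/e}\Lie_e\chi,1\rangle_G$ orbits of size $e$ for each $e\mid k$. By \eqref{witt}, an element of order $k/d$ has
$$
\sum_{e\mid d}e\,\langle\psi^{k/e}\Lie_e\chi,1\rangle_G=\langle\psi^{k/d}\chi^d,1\rangle_G
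$$
fixed points. By \eqref{trace}, this is its trace on $(V^{\otimes k})^G$.
\end{proof}

For the identity class, Theorem \ref{hilb} has an analogue for every finite Coxeter system $(G,S)$. Here $\Des$ denotes the right descent set. For $D\subseteq S$ let $\beta_D=\sum_{E\subseteq D}(-1)^{|D\setminus E|}\Ind_{G_{S\setminus E}}^G1$ be Solomon's character \cite{So1}. The case $m=1$ below is known from the work of Solomon \cite{So2} and Reiner \cite{Re1}. Our proof uses the product of faces from Tits' appendix to \cite{So2}.

\begin{thm}\label{cox}
For all $D_1,\ldots,D_d\subseteq S$ and $m\ge1$,
$$
|\{(w_1,\ldots,w_d)\in G^d:\ (w_1\cdots w_d)^m=1,\ \Des(w_i)=D_i\}|=\langle\psi^m(\beta_{D_1}\cdots\beta_{D_d}),1\rangle_G .
$$
\end{thm}

\begin{proof}
Identify the chambers of the reflection arrangement with the elements of $G$, and the faces of type $E$ with the cosets in $\Sigma_E=G/G_{S\setminus E}$. The face $F\circ F'$ has the sign of $F$ on every hyperplane not containing $F$, and the sign of $F'$ on the others. This product is associative and $G$-equivariant. For chambers $u,v$ and $F\in\Sigma_E$, we have $F\circ u=v$ if and only if $F=vG_{S\setminus E}$ and $\Des(u^{-1}v)\subseteq E$.

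Let $k=dm$, and extend $E_1,\ldots,E_d\subseteq S$ periodically. Let $Z$ be the set of families $(F_i,u_i)_{i\in\mathbb Z_k}$ of faces $F_i\in\Sigma_{E_i}$ and chambers $u_i$ with $u_i=F_i\circ u_{i-1}$. Putting $w_i=u_{i-1}^{-1}u_i$ identifies the $G$-orbits on $Z$ with the tuples satisfying $w_1\cdots w_k=1$ and $\Des(w_i)\subseteq E_i$.

On the other hand, fix the faces $F_i$ and let $K=F_k\circ\cdots\circ F_1$. The chambers $u_i$ are determined by $u_k$, subject only to $K\circ u_k=u_k$. So $u_k$ may be any chamber having $K$ as a face. The stabilizer of $K$ is transitive on these chambers. It is generated by the reflections in hyperplanes containing $K$, and these hyperplanes contain every $F_i$, so it fixes every $F_i$. Thus the $G$-orbits on $Z$ are also identified with the $G$-orbits on $\Sigma_{E_1}\times\cdots\times\Sigma_{E_k}$.

Both identifications commute with rotation by $d$ places. Counting fixed points with \eqref{trace}, the number of $d$-tuples with $(w_1\cdots w_d)^m=1$ and $\Des(w_i)\subseteq E_i$ is $\langle\psi^m\prod_{i\le d}\Ind_{G_{S\setminus E_i}}^G1,\,1\rangle_G$. Inclusion--exclusion in each $E_i$ finishes the proof.
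\end{proof}

From now on $W=S_n$. Caselli asked for a bijective proof that the number of tuples with product $1$ and prescribed descent sets is symmetric in those sets \cite[Problem 4.5]{C1}. Lemma \ref{gr} gives one for every class. It uses the involution principle of Garsia and Milne \cite{GM}, and we make no claim about its efficiency.

\begin{prop}
For $\theta\in S_k$ there is an explicit bijection between the tuples in $W^k_\rho$ with $\Des(\sigma_i)=D_i$ for all $i$ and those with $\Des(\sigma_i)=D_{\theta(i)}$ for all $i$.
\end{prop}

\begin{proof}
For $E=(E_1,\ldots,E_k)$, let $X(E)$ be the set of tuples in $W^k_\rho$ with $\Des(\sigma_i)\subseteq E_i$. These are the tuples compatible with the sequences $\nu^{(i)}_j=|E_i\cap\{j,\ldots,n\}|$. Apply the bijection of Lemma \ref{gr}, permute the coordinates of every letter, and apply the inverse bijection. This gives a bijection $f_E:X(E)\to X(E_{\theta(1)},\ldots,E_{\theta(k)})$.

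Consider the pairs $(E,\sigma)$ with $E_i\subseteq D_i$ and $\sigma\in X(E)$, with sign $(-1)^{\sum|D_i\setminus E_i|}$. Take the lexicographically least $(i,j)$ with $j\in D_i\setminus\Des(\sigma_i)$, if there is one, and toggle $j$ in $E_i$. This is a sign-reversing involution, and its fixed points are the pairs with $\Des(\sigma_i)=E_i=D_i$. The same construction applies to the sets $D_{\theta(i)}$. The maps $f_E$ form a sign-preserving bijection between the two signed sets, so the involution principle gives a bijection between the fixed points.
\end{proof}

We end with three limits on further refinement. First, the permutation models of Corollary \ref{fibres} do not extend to any larger group of permutations of the factors.

\begin{prop}
Let $\Gamma\le S_k$ properly contain the rotation group, and let $n\ge2k+1$. Then there are $\gamma\in\Gamma$ and partitions $\mk$ of $n$, constant on the cycles of $\gamma$, such that $\gamma$ has negative trace on $(V_{\mu^{(1)}}\otimes\cdots\otimes V_{\mu^{(k)}})^{S_n}$.
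\end{prop}

\begin{proof}
Since $|\Gamma|>k$, some $\gamma\ne1$ in $\Gamma$ fixes position $1$. Choose a cycle of $\gamma$ of length $\ell\ge2$. Put the faithful character $\chi=\chi^{(n-1,1)}$ at the positions of this cycle, $\chi^\mu$ at position $1$, and the trivial character elsewhere. The trace is then $\langle\psi^\ell\chi,\chi^\mu\rangle$. If this were nonnegative for every $\mu$, then $\psi^\ell\chi$ would be a character with kernel $\{\sigma:\sigma^\ell=1\}$. This kernel contains an $\ell$-cycle, so it would contain the alternating group. But it contains no $(2\ell+1)$-cycle.
\end{proof}

Second, the classical correspondence turns conjugation by the longest permutation $w_0$ into evacuation of tableaux. This symmetry has no analogue for $k=3$.

\begin{prop}
For $n=4$ and $k=3$, no descent-preserving map $W^3_{\{1\}}\to\St^3$ with fibres counted by Kronecker coefficients turns simultaneous conjugation by $w_0$ into simultaneous evacuation.
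\end{prop}

\begin{proof}
There are two tableaux with descent set $\{2\}$, of shapes $(3,1)$ and $(2,2)$. Evacuation preserves shapes and reflects descent sets, so it fixes both. The $3$-cycles $1423$ and $2314$ have descent set $\{2\}$ and are conjugate under $w_0$. So $(1423,1423,1423)$ and $(2314,2314,2314)$ would lie in one fibre. But every Kronecker coefficient of three shapes from $\{(3,1),(2,2)\}$ is at most $1$.
\end{proof}

Third, there is an obvious candidate for the basis in Theorem \ref{hilb} when $\rho=\{1\}$. Taking $\nu^{(i)}=\lambda(\sigma_i)$ in Lemma \ref{gr} gives a multiset of $n$ exponent vectors, and hence an orbit sum of monomials in $k$ sets of variables. For $k=2$ these form a basis \cite{Al}. In general they do not.

\begin{exa}
Let $n=3$ and $k=4$, with sets of variables $x,y,z,t$. Consider the multiset $\{1010,0100,0001\}$ and its rotation. On each level the labels are $(1,0,0)$, and no vector has two cyclically adjacent $1$'s. So in both cases every $\sigma_i$ has descent set $\{1\}$, and $\nu^{(i)}=\lambda(\sigma_i)$. The orbit sums are $\sum x_az_ay_bt_c$ and $\sum y_at_ax_bz_c$, taken over distinct $a,b,c$. Modulo $\sum x_a$, $\sum y_a$, $\sum z_a$ and $\sum t_a$, inclusion--exclusion shows that both are congruent to
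$$
2\sum_ax_ay_az_at_a-\Big(\sum_ax_az_a\Big)\Big(\sum_ay_at_a\Big).
$$
As we read it, this contradicts the basis statement for general $k$ in \S8 of the arXiv version of \cite{C2}. Nothing above depends on that statement.
\end{exa}

\end{document}
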